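\documentclass[a4paper,10pt,reqno]{amsproc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{blank}[thm]{}
\newcommand{\topic}[1]{\begin{blank}\textbf{#1}\end{blank}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Covariant holographic entropy inequalities beyond monogamy}
\author{Claude}
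\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Wall shows that holographic entropies in time-dependent spacetimes satisfy monogamy of mutual information. Rota and Weinberg left open whether they satisfy any linear inequality that does not follow from monogamy and subadditivity. We show that they do, and give an explicit example with eleven regions. It belongs to a family of inequalities indexed by set systems. Using codes in characteristic $2$, we prove that no finite list of inequalities provable by Wall's method implies the whole family.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_N$ be disjoint regions on a time slice of the boundary of an asymptotically anti-de~Sitter spacetime, and let $X_0$ be the rest of the slice. For $I\subseteq\{0,\ldots,N\}$ let $S(I)$ be the area of the Hubeny--Rangamani--Takayanagi (HRT) surface \cite{HRT} of $X_I=\bigcup_{i\in I}X_i$. In suitable units this is the holographic entropy of $X_I$. We have
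\begin{equation}\label{sym}
S(\emptyset)=0,\qquad S(I)=S(I^c),
\end{equation}
and we call any real function with these two properties a \emph{vector}. The \emph{dynamical cone} is the closure of the set of vectors that arise from spacetimes satisfying the null curvature condition. It is a long-standing problem to find the linear inequalities that hold on this cone.

One of them is subadditivity: $S(A\cup B)\le S(A)+S(B)$ for disjoint $A,B$. Another is \emph{monogamy of mutual information} (MMI): for every partition of $\{0,\ldots,N\}$ into sets $A,B,C,D$,
\begin{equation}\label{mmi}
S(A\cup B)+S(A\cup C)+S(B\cup C)\ge S(A)+S(B)+S(C)+S(D).
\end{equation}
This was proved by Hayden, Headrick and Maloney \cite{HHM} for static spacetimes and by Wall \cite{Wa} in general. These two types of inequalities cut out the \emph{MMI cone}. They imply positivity, the Araki--Lieb inequality and strong subadditivity.

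For static spacetimes many more inequalities are known, starting with those of \cite{BNOSSW}. Some results carry them over to special time-dependent situations, for example in $2+1$ dimensions \cite{CD}; see \cite[Section 4]{GH} for a recent account. Two very recent preprints \cite{P1,P2} indicate that they do not all carry over in general. To our knowledge, no inequality that cuts the MMI cone has been proved for general spacetimes. The standard method of proof applies to the following class, which was singled out by Rota and Weinberg \cite{RW}. We write $[k]=\{1,\ldots,k\}$.

\begin{defn}\label{maximin def}
An inequality $\sum_{I\subseteq[k]}c_IS(I)\ge0$ for $k$ regions is a \emph{maximin inequality} if it holds for all static spacetimes and any two sets $I$ with $c_I<0$ are nested or disjoint. An \emph{instance} of it for $N$ regions is obtained by choosing a partition of $\{0,\ldots,N\}$ into possibly empty sets $B_0,\ldots,B_k$ and replacing $S(I)$ with $S(\bigcup_{j\in I}B_j)$.
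\end{defn}

Subadditivity and MMI are maximin inequalities. Rota and Weinberg showed by computer that for five regions the inequalities of \cite{BNOSSW} yield no new maximin inequality. They left open the possibility that the dynamical cone is simply the MMI cone. We rule this out for every $N\ge11$.

\topic{Constructing inequalities.}
The \emph{total correlation} of a set $I\subseteq[N]$ is
$$T(I)=\sum_{i\in I}S(i)-S(I).$$

\begin{thm}\label{A}
Let $J_1,\ldots,J_M$ be subsets of $[N]$ and let $\lambda$ be a positive integer. Suppose that any two distinct elements of $[N]$ lie together in at most $\lambda$ of the sets $J_a$. Then on the dynamical cone
\begin{equation}\label{pairs}
\sum_{a=1}^M T(J_a)\le\lambda\,T([N]).
\end{equation}
\end{thm}

For an arbitrary quantum state, \eqref{pairs} holds if every \emph{single} element lies in at most $\lambda$ sets. That is a form of Shearer's inequality. In the holographic case it is enough to count pairs. MMI is the case $N=3$, $\lambda=1$, with the three two-element sets.

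Theorem~\ref{A} comes from combining Wall's theorem with a known inequality for minimal cuts, and its proof is short. The main work is to show that \eqref{pairs} says more than MMI. This cannot be seen with seven or fewer regions (Cor.~\ref{small}).

\topic{Eleven regions.}
The inequalities \eqref{mmi} also occur in algebraic geometry, where they define the cone of $F$-nef divisors on the moduli space $\oM_{0,N+1}$ of stable rational curves. We show that every curve in $\oM_{0,N+1}$ that meets the interior gives an inequality on the dynamical cone. The ground field may have any characteristic. The inequality follows from MMI exactly when the class of the curve is a nonnegative combination of $F$-curves (Prop.~\ref{curves}). The same dictionary turns an example of Pixton \cite{Pi} on $\oM_{0,12}$ into the following statement.

\begin{thm}\label{B}
Identify $[11]$ with $\ZZ/11$ and let $J_a=a+\{1,3,4,5,9\}$. Then on the dynamical cone
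\begin{equation}\label{eleven}
\sum_{a\in\ZZ/11}S(J_a)\ \ge\ 3\sum_{i=1}^{11}S(i)+2\,S([11]).
\end{equation}
There is a pure state of twelve parties whose entropy vector lies in the MMI cone and violates \eqref{eleven}. In particular, the dynamical cone is strictly smaller than the MMI cone for all $N\ge11$.
\end{thm}

\topic{Arbitrarily many regions.}
One might hope that adding \eqref{eleven} to MMI, perhaps with finitely many similar inequalities, exhausts Wall's method. Our last result shows that this fails by an unbounded factor.

\begin{thm}\label{C}
Let $k\ge2$ be an integer and let $c>0$. There exist $N$, $\lambda$ and $J_1,\ldots,J_M$ as in Theorem~\ref{A}, and a pure state of $N+1$ parties, with the following properties. The entropy vector of the state satisfies every instance of every maximin inequality for at most $k$ regions, and
$$\sum_{a=1}^MT(J_a)>c\,\lambda\,T([N])>0.$$
\end{thm}

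The state is the purification of the uniform distribution on a binary linear code. We build the code from graphs of polynomials over $\FF_{2^h}$. A rank estimate from the theory of lifted codes \cite{GKS,LN} shows that $T([N])$ is small.

We do not determine the dynamical cone, and we do not compare it with the MMI cone for $5\le N\le10$. Also, Theorem~\ref{C} gives independence only from maximin inequalities. We do not know the answer to the following.

\begin{ques}
Is there a number $k$ such that all the inequalities \eqref{pairs} follow from instances of the inequalities for $k$ regions that hold in static spacetimes?
\end{ques}

\topic{Structure of the paper.}
Section~\ref{wall section} states what we use from \cite{Wa}, gives a proof of the inequality for minimal cuts, and deduces Theorem~\ref{A}. Section~\ref{moduli section} explains the relation with $\oM_{0,n}$; the later proofs do not depend on it. Theorem~\ref{B} is proved in Section~\ref{biplane section}. In Section~\ref{codes section} we give a condition on a code which guarantees all maximin inequalities for $k$ regions. In Section~\ref{lifted section} we construct such codes and prove Theorem~\ref{C}.

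\medskip

Throughout, spacetimes are classical and satisfy the standing assumptions of \cite{Wa}, including the null curvature condition. These are the assumptions under which MMI is known. Divergent areas are computed with one fixed cutoff.

\section{Wall's theorem and minimal cuts}\label{wall section}

By a \emph{slice} we mean a complete achronal slice $\Sigma$ of the bulk that ends on the given boundary time slice. Let $S_\Sigma(I)$ be the least area of a surface in $\Sigma$ homologous to $X_I$. The following is the only input from Lorentzian geometry that we need.

\begin{thm}\cite{Wa}\label{wall}
\begin{itemize}
\item[(a)] For every slice $\Sigma$ and every $I$ we have $S_\Sigma(I)\le S(I)$.
\item[(b)] There is a slice $\Sigma$ such that $S_\Sigma(i)=S(i)$ for all $i=0,\ldots,N$.
\end{itemize}
\end{thm}

Part (a) holds because the HRT surface is the maximin surface. Part (b) says that the maximin surfaces of the disjoint regions $X_1,\ldots,X_N$ and of their union are all minimal on one slice; see also the discussion in \cite{RW}. The case $N=3$ is what is used in Wall's proof of MMI.

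\begin{notn}
A set $I$ \emph{separates} $i$ and $j$ if it contains exactly one of them. For $0\le i<j\le N$, the \emph{Bell vector} $b_{ij}$ takes the value $1$ on the sets that separate $i$ and $j$, and $0$ on all other sets. Up to scale, it is the vector of a static spacetime in which $X_i$ and $X_j$ are the two boundaries of an eternal black hole and the other regions bound copies of empty anti-de~Sitter space. Bell vectors give equality in \eqref{mmi}.
\end{notn}

\begin{prop}\label{general}
Let $\alpha_0,\ldots,\alpha_N$ and $\beta_J$, for $J\subseteq\{0,\ldots,N\}$, be nonnegative numbers such that
\begin{equation}\label{distance}
\sum_{J\text{ separates }i,j}\beta_J\ \ge\ \alpha_i+\alpha_j\qquad\text{for all }i\ne j.
\end{equation}
Then on the dynamical cone
\begin{equation}\label{general ineq}
\sum_J\beta_JS(J)\ \ge\ \sum_{i=0}^N\alpha_iS(i).
\end{equation}
\end{prop}

Condition \eqref{distance} says that \eqref{general ineq} holds for the Bell vectors. For minimal cuts in a graph, \eqref{general ineq} follows from the multiflow theorem of Lov\'asz \cite{Lo} and Cherkassky \cite{Ch}, which was brought into holography in \cite{CHHHSW}. It is also a special case of the inequalities of Chen and Tan \cite{CT}. We include a proof by the usual argument of growing balls.

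\begin{proof}
Take $\Sigma$ as in Theorem~\ref{wall}~(b). By part (a), it is enough to prove \eqref{general ineq} with $S_\Sigma$ in place of $S$.

Let $\cJ$ be the collection of sets $J$ with $\beta_J>0$. For each $J\in\cJ$ choose a region $\Omega_J\subseteq\Sigma$ bounded by $X_J$ and a surface of area $S_\Sigma(J)$. As in \cite{BNOSSW}, these regions divide $\Sigma$ into cells indexed by $x\in\{0,1\}^{\cJ}$, where the cell $x$ lies in $\Omega_J$ exactly when $x_J=1$. Let $a(x,y)\ge0$ be the area of the common boundary of the cells $x$ and $y$. Put $d(x,y)=\sum_J\beta_J|x_J-y_J|$. Then
\begin{equation}\label{large side}
\sum_J\beta_JS_\Sigma(J)=\sum_{\{x,y\}}a(x,y)\,d(x,y).
\end{equation}

The boundary region $X_i$ is adjacent to the cell $x^i$, where $x^i_J=1$ exactly when $i\in J$. By \eqref{distance} we have $d(x^i,x^j)\ge\alpha_i+\alpha_j$ for $i\ne j$. So for $0<t<\alpha_i$ the ball $\{x: d(x,x^i)<t\}$ contains $x^i$ and no other $x^j$. The union of the cells in this ball is therefore bounded by $X_i$ and a surface homologous to $X_i$. That surface has area at least $S_\Sigma(i)$. Integrating over $t$ gives
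\begin{equation}\label{small side}
\alpha_iS_\Sigma(i)\le\sum_{\{x,y\}}a(x,y)\,|\phi_i(x)-\phi_i(y)|,
\end{equation}
where $\phi_i(x)=\max(\alpha_i-d(x,x^i),0)$.

In view of \eqref{large side} and \eqref{small side}, it remains to show that
$$\sum_{i=0}^N|\phi_i(x)-\phi_i(y)|\le d(x,y).$$
By the triangle inequality, at most one $\phi_i$ is nonzero at any given point. If at most one index contributes to the sum, we use that $\phi_i$ is $1$-Lipschitz. Otherwise $\phi_i(x)>0$ and $\phi_j(y)>0$ with $i\ne j$, and the sum equals
$$\alpha_i+\alpha_j-d(x,x^i)-d(y,x^j)\le d(x^i,x^j)-d(x,x^i)-d(y,x^j)\le d(x,y).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $r_i$ be the number of sets $J_a$ that contain $i$. Adding one-element sets to the list changes neither the hypothesis nor \eqref{pairs}, so we may assume that $r_i\ge\lambda$ for all $i\in[N]$. Let $\beta_J$ be the number of times that $J$ occurs in the list. Put $\alpha_0=\lambda$ and $\alpha_i=r_i-\lambda$ for $i\in[N]$.

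Two elements $i,j\in[N]$ are separated by at least $r_i+r_j-2\lambda=\alpha_i+\alpha_j$ of the sets. The elements $0$ and $i$ are separated by $r_i=\alpha_0+\alpha_i$ of them. Since $S(0)=S([N])$, Prop.~\ref{general} gives
$$\sum_aS(J_a)\ge\sum_{i=1}^N(r_i-\lambda)S(i)+\lambda S([N]),$$
which is a rearrangement of \eqref{pairs}.
\end{proof}

\section{Inequalities from curves on $\oM_{0,n}$}\label{moduli section}

Let $n=N+1\ge4$ and label the markings by $0,\ldots,N$. We write $\delta_I=\delta_{I^c}$ for the boundary divisors of $\oM_{0,n}$, where $2\le|I|\le n-2$, and $\psi_i$ for the cotangent classes. To a vector $S$ we attach the class
$$D_S=\sum_{\{I,I^c\}}S(I)\,\delta_I-\sum_{i=0}^NS(i)\,\psi_i\ \in\ \Pic(\oM_{0,n})\otimes\RR.$$
We use three standard facts, all independent of the characteristic.
\begin{itemize}
\item[(i)] Each $\psi_i$ is an effective sum of boundary divisors, and $\psi_i+\psi_j$ is the sum of the $\delta_I$ that separate $i$ and $j$. Thus $D_{b_{ij}}=0$.
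\item[(ii)] The Picard group is generated by the $\delta_I$ and has rank $2^{n-1}-1-\binom n2$ \cite{Ke}. The Bell vectors are linearly independent. Hence $S\mapsto D_S$ is surjective, and they span its kernel.
\item[(iii)] The classes of the one-dimensional boundary strata, or \emph{$F$-curves}, are indexed by partitions of the markings into nonempty sets $A,B,C,D$. The degree of $D_S$ on such a curve is the left side of \eqref{mmi} minus the right side (see e.g.\ \cite[Lemma 2.1]{Al}).
\end{itemize}
A class is \emph{$F$-nef} if it is nonnegative on all $F$-curves. By (iii), $D_S$ is $F$-nef if and only if $S$ satisfies MMI.

\begin{prop}\label{curves}
Let $Z\subset\oM_{0,n}$ be an irreducible complete curve that meets $M_{0,n}$, over any algebraically closed field. Then on the dynamical cone
\begin{equation}\label{curve ineq}
\sum_{\{I,I^c\}}(\delta_I\cdot Z)\,S(I)\ \ge\ \sum_{i=0}^N(\psi_i\cdot Z)\,S(i).
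\end{equation}
This inequality holds on the MMI cone if and only if the numerical class of $Z$ is a nonnegative combination of $F$-curves.
\end{prop}

\begin{proof}
The numbers $\delta_I\cdot Z$ are nonnegative because $Z$ meets the interior. By (i), so are the numbers $\psi_i\cdot Z$, and \eqref{distance} holds with equality. Hence \eqref{curve ineq} follows from Prop.~\ref{general}.

The inequality says that $D_S\cdot Z\ge0$. If $Z$ is a nonnegative combination of $F$-curves, it follows from MMI by (iii). If not, then by (ii) there is a vector $S$ such that $D_S$ is $F$-nef and $D_S\cdot Z<0$. The vector $\sum_{i<j}b_{ij}$ is strictly subadditive on disjoint nonempty sets. Adding a large multiple of it to $S$ gives a point of the MMI cone and does not change $D_S$.
\end{proof}

\begin{ex}
For every odd prime power $q\ge11$, Alexeev \cite[Thm.~1.2]{Al} constructs a curve in $\oM_{0,2q+2}$ over $\FF_q$ which meets the interior and has negative degree on an $F$-nef divisor. By Prop.~\ref{curves}, it gives an inequality for $2q+1$ regions that holds on the dynamical cone and cuts the MMI cone.
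\end{ex}

In the other direction, we obtain a lower bound for the number of regions in any example of this type.

\begin{cor}\label{small}
If $N\le7$, the inequalities of Prop.~\ref{general} hold on the MMI cone.
\end{cor}

\begin{proof}
Let $S$ lie in the MMI cone. We claim that there is a vector $b=\sum w_{ij}b_{ij}$ with $w_{ij}\ge0$ such that $b\le S$ and $b(i)=S(i)$ for all $i$. This suffices, because \eqref{general ineq} holds for $b$.

To prove the claim we may assume that $N=7$, by adding markings on which $S$ does not depend. For such a marking $i$ we will have $b(i)=0$, so it will not occur in $b$. Fedorchuk and Mellit \cite[Thm.~1.3]{FM} proved that every $F$-nef class on $\oM_{0,8}$ is a nonnegative combination of boundary divisors. Thus $D_S=D_{S'}$ for a vector $S'\ge0$ that vanishes on one-element sets. By (ii), $b=S-S'$ is a real combination of Bell vectors. Finally,
$$S(i)+S(j)-2w_{ij}=b(\{i,j\})\le S(\{i,j\})\le S(i)+S(j),$$
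so $w_{ij}\ge0$.
\end{proof}

\section{The Paley biplane and an inequality for $11$ regions}\label{biplane section}

\topic{Set-up.}
We call the eleven sets $J_a\subset[11]$ of Theorem~\ref{B} \emph{blocks}. Every nonzero residue modulo $11$ is a difference of two elements of $\{1,3,4,5,9\}$ in exactly two ways. Therefore every point lies in five blocks, every two points lie in two blocks, and every two blocks have two common points.

Call a subset of $[11]$ \emph{special} if it is a block or the complement of a block in $[11]$. Two distinct special sets are either complementary or have $2$ or $3$ common points. For $I\subseteq[11]$ put
$$m(I)=\begin{cases}
|I|-6&\text{if }|I|\ge7,\\
1&\text{if }|I|\le6\text{ and $I$ contains a special set},\\
0&\text{otherwise.}
\end{cases}$$
This is Pixton's example \cite{Pi}, written as a set function. We verify directly the property that we need.

\begin{lemma}\label{supermodular}
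For all $I,I'\subseteq[11]$ we have $m(I)+m(I')\le m(I\cup I')+m(I\cap I')$.
\end{lemma}

\begin{proof}
We show that $\rho(K)=5-m([11]\setminus K)$ is submodular. We have $\rho(K)=|K|$ if $|K|\le4$. If $|K|\ge5$, then $\rho(K)=4$ when $K$ is contained in a special set, and $\rho(K)=5$ otherwise. So adding a point to $K$ increases $\rho$ by $0$ or $1$. If $\rho$ is not submodular, there are therefore a set $K$ and distinct points $x,y\notin K$ with
$$\rho(K)=\rho(K\cup\{x\})=\rho(K\cup\{y\})<\rho(K\cup\{x,y\}).$$
The common value must be $4$. Then $|K|\ge4$, and each of $K\cup\{x\}$ and $K\cup\{y\}$ is contained in a special set. These two special sets share at least four points, so they are equal. Hence $\rho(K\cup\{x,y\})=4$, a contradiction.
\end{proof}

In the next lemma we write $AB$ for $A\cup B$, and so on.

\begin{lemma}\label{pixton}
For pairwise disjoint sets $A,B,C\subseteq[11]$ we have
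\begin{equation}\label{m ineq}
m(AB)+m(AC)+m(BC)\le m(ABC)+m(A)+m(B)+m(C).
\end{equation}
\end{lemma}

\begin{proof}
If one of the sets is empty we have equality, so assume that $1\le|A|\le|B|\le|C|$. If one term on the left vanishes, apply Lemma~\ref{supermodular} to the other two.

Now suppose that all three terms are positive. Then each of the sets $I=AB$, $AC$, $BC$ has at least five elements, and
$$m(I)=|I|-6+\max(7-|I|,0).$$
Let $u=|ABC|$ and let $e$ be the sum of the three numbers $\max(7-|I|,0)$. The three sizes add up to $2u$, so $u\ge8$ and $m(ABC)=u-6$. Thus \eqref{m ineq} becomes
\begin{equation}\label{reduced}
u+e\le12+m(A)+m(B)+m(C).
\end{equation}
Note that $|C|\le6$. If $|C|=6$, then $AB$ is a block and $C$ is its complement, so $m(C)=1$.

Case I: $|BC|\le7$. Here $u+e=21-u$, and we only have to exclude $u=8$. In that case $AB$ and $AC$ are two blocks, $|A|=2$, and the six-element set $BC$ contains a special set. This special set cannot be a block, since three distinct blocks cover at least $15-6=9$ points. If it is the complement of a block, then that block is a third one through the two points of $A$, which is also impossible.

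Case II: $|AC|\le7<|BC|$. Here $u+e=14-|A|$. So we may assume that $|A|=1$, and we need $m(B)+m(C)\ge1$. This holds if $|C|=6$. If $|C|\le5$, then $AB$ and $AC$ contain special sets with at most one common point. These sets are complementary, and the one that avoids $A$ is contained in $B$ or in $C$.

Case III: $|AC|>7$. Here $u+e=\max(u,7+|C|)$. This is at most $12$ unless $|C|=6$. In that case it equals $13$ and $m(C)=1$, so \eqref{reduced} holds.
\end{proof}

To pass from a vector to a quantum state, we use the following observation.

\begin{lemma}\label{realize}
Let $S$ be a vector with integer values. There is a nonnegative combination $b$ of Bell vectors such that a positive multiple of $S+b$ is the entropy vector of a pure state of $N+1$ parties.
\end{lemma}

\begin{proof}
Fix a prime $p>N$. Let $K\subseteq\{0,\ldots,N\}$ have $t\ge2$ elements, and let $1\le r\le t-1$. Take the uniform superposition of the words of a Reed--Solomon code over $\FF_p$ of length $t$ and dimension $r$, with one coordinate for each party in $K$. In units of $\log p$, its entropy vector is
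$$g_{K,r}(I)=\min(j,r)+\min(t-j,r)-r=\min(j,\,t-j,\,r,\,t-r),\qquad j=|I\cap K|.$$
This is the number of pairs $(x,y)\in[j]\times[t-j]$ with $x+y=r+1$. Summing over $r$ gives $j(t-j)$, that is,
\begin{equation}\label{RS}
\sum_{r=1}^{t-1}g_{K,r}=\sum_{i<i',\ i,i'\in K}b_{ii'}.
\end{equation}

If $0\in K$ and $I\subseteq[N]$, then $g_{K,1}(I)$ is $1$ when $I$ meets $K$ and $0$ otherwise. By M\"obius inversion, $S$ is an integral combination of these vectors $g_{K,1}$. By \eqref{RS}, adding Bell vectors to $-g_{K,1}$ turns it into $\sum_{r\ge2}g_{K,r}$. So some $S+b$ is a sum of vectors $g_{K,r}$, and we take the tensor product of the corresponding states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Inequality \eqref{eleven} is Theorem~\ref{A} for the blocks, with $\lambda=2$.

Put $S(I)=|I|-m(I)$ for $I\subseteq[11]$, and extend $S$ by \eqref{sym}. Inequality \eqref{mmi} is symmetric in the four sets, so in checking it we may assume that $0\in D$. It then becomes \eqref{m ineq}. Hence $S$ satisfies MMI. On the other hand, $S(i)=1$, $S(J_a)=4$ and $S([11])=6$. The left side of \eqref{eleven} is $44$ and the right side is $45$.

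Bell vectors give equality in both \eqref{mmi} and \eqref{eleven}. So the state provided by Lemma~\ref{realize} satisfies MMI and violates \eqref{eleven}. Like every quantum state, it satisfies subadditivity. For $N>11$, add trivial parties to this state and apply \eqref{eleven} to the first eleven regions.
\end{proof}

\section{Codes with intersecting supports}\label{codes section}

Let $Y_1,\ldots,Y_N$ be random variables with finitely many values. Their joint distribution is a diagonal density matrix. Purifying it by a party $0$ gives a pure state whose entropy $S(I)$, for $I\subseteq[N]$, is the Shannon entropy $H(Y_I)$. We call $S$ the vector of $Y_1,\ldots,Y_N$. Entropies are now measured in bits.

\begin{lemma}\label{independent}
Let $Z_1,\ldots,Z_k$ be random variables such that $Z_2,\ldots,Z_k$ are mutually independent, and let $S$ be their vector. Let $\cL$ be a collection of subsets of $[k]$, any two of which are nested or disjoint. Then there is a nonnegative combination $b$ of Bell vectors such that $b\le S$ and $b(I)=S(I)$ for all $I\in\cL$.
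\end{lemma}

\begin{proof}
The members of $\cL$ that contain $1$ form a chain. After renumbering $2,\ldots,k$, we may assume that they are initial segments of $[k]$. For $j\ge2$ put
$$u_j=H(Z_j)-H(Z_j\mid Z_1,\ldots,Z_{j-1}).$$
Then $0\le u_j\le H(Z_j)$. By the chain rule and independence,
$$\sum_{j\ge2}u_j=H(Z_1)+H(Z_2,\ldots,Z_k)-H(Z_1,\ldots,Z_k)\le H(Z_1).$$
So all coefficients in
$$b=\Big(H(Z_1)-\frac12\sum_{j\ge2}u_j\Big)b_{01}+\sum_{j\ge2}\Big(H(Z_j)-\frac{u_j}2\Big)b_{0j}+\sum_{j\ge2}\frac{u_j}2\,b_{1j}$$
are nonnegative. Let $I\subseteq[k]$. If $1\notin I$, then $b(I)=\sum_{j\in I}H(Z_j)=S(I)$. If $1\in I$, then
$$b(I)=\sum_{j\in I}H(Z_j)-\sum_{j\in I\setminus\{1\}}u_j=\sum_{j\in I}H(Z_j\mid Z_1,\ldots,Z_{j-1})\le H(Z_I),$$
with equality when $I$ is an initial segment.
\end{proof}

\begin{defn}
Let $\cC\subseteq(\FF_2^k)^N$ be a linear subspace. For $w=(w_1,\ldots,w_N)\in\cC$ put $\supp w=\{i: w_i\ne0\}$, and for $I\subseteq[N]$ put
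$$\cC(I)=\{w\in\cC:\ \supp w\subseteq I\}.$$
We say that $\cC$ is \emph{$k$-wise intersecting} if the supports of any $k$ nonzero words, not necessarily distinct, have a common element.
\end{defn}

\begin{prop}\label{intersecting}
Let $k\ge2$ and let $\cC$ be $k$-wise intersecting, with $\dim\cC>k$. Let $(Y_1,\ldots,Y_N)$ be uniformly distributed on the dual code $\cC^\perp$, and let $S$ be its vector.
\begin{itemize}
\item[(a)] For all $I\subseteq[N]$ we have $T(I)=\dim\cC(I)$.
\item[(b)] $S$ satisfies every instance of every maximin inequality for at most $k$ regions.
\end{itemize}
\end{prop}

\begin{proof}
The projection of $\cC^\perp$ to the coordinates in $I$ is the orthogonal complement of $\cC(I)$ in $(\FF_2^k)^I$. Hence
\begin{equation}\label{code entropy}
S(I)=k|I|-\dim\cC(I).
\end{equation}
If some word had support $\{i\}$, then every nonzero word would have $i$ in its support. The map $w\mapsto w_i$ would then be injective on $\cC$, contrary to $\dim\cC>k$. So $S(i)=k$ for all $i\in[N]$, and (a) follows.

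We prove (b). An inequality for fewer than $k$ regions can be viewed as one for $k$ regions. So consider a maximin inequality $\sum c_IS(I)\ge0$ for $k$ regions and a partition $B_0,\ldots,B_k$. The inequality holds for the Bell vectors, since they are static. Moreover, for any two sets $I,I'$ with negative coefficients, one of the four sets
$$I\cap I',\qquad I\setminus I',\qquad I'\setminus I,\qquad\{0,\ldots,k\}\setminus(I\cup I')$$
is empty. Both properties are preserved if we permute $0,\ldots,k$ or replace a set with its complement. We may therefore assume that $0\in B_0$ and that all the sets $I$ lie in $[k]$. The fourth set is then nonempty, so any two members of $\cL=\{I: c_I<0\}$ are nested or disjoint.

For $s\in[k]$ let $U_s$ be the union of the $B_j$ with $j\ne0,s$. The sets $U_1,\ldots,U_k$ have empty intersection. As $\cC$ is $k$-wise intersecting, we have $\cC(U_s)=0$ for some $s$, say $s=1$. By \eqref{code entropy}, the variables $Y_i$ with $i\in U_1$ are mutually independent. Thus Lemma~\ref{independent} applies to $Z_j=Y_{B_j}$. With $b$ as in that lemma,
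$$\sum_Ic_IH(Z_I)\ge\sum_Ic_I\,b(I)\ge0.\qedhere$$
\end{proof}

\section{The lifted code construction}\label{lifted section}

In view of Prop.~\ref{intersecting}, we look for a $k$-wise intersecting code of small dimension with many nonzero words whose supports cover each pair only a few times.

\topic{Set-up.}
Fix $k\ge2$. Put $r=2k+6$ and choose $Q=2^\ell\ge2r$. Let $t$ be a large integer, and let $h=\ell t$ and $q=2^h=Q^t$. For a polynomial $P\in\FF_q[x]$ of degree at most $r$, let $\chi_P:\FF_q^2\to\FF_2$ be the indicator function of its graph. Let $W$ be the $\FF_2$-linear span of all the $\chi_P$.

The first lemma is the count of monomials that Guo, Kopparty and Sudan \cite{GKS} used for lines; graphs of polynomials are treated in \cite{LN}.

\begin{lemma}\label{rank}
We have $q\le\dim W\le Q\,(Q^2-1)^t$. In particular, $\dim W/q^2\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The graphs of the $q$ constant polynomials are disjoint, which gives the lower bound. For the upper bound we may extend scalars to $\FF_q$. Then
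$$\chi_P(x,y)=1+(y+P(x))^{q-1}=1+\prod_{i=0}^{h-1}\big(y^{2^i}+P(x)^{2^i}\big).$$
In characteristic $2$, the polynomial $P(x)^{2^i}$ is a combination of the monomials $x^{2^ie}$ with $0\le e\le r$. So $\chi_P$ is a combination of $1$ and monomials $x^Ey^D$, where
$$D=\sum_{i\notin A}2^i,\qquad E=\sum_{i\in A}2^ie_i,\qquad A\subseteq\{0,\ldots,h-1\},\quad 0\le e_i\le r.$$
Here $D<Q^t$ and $E<Q^{t+1}$.

Write $D$ and $E$ in base $Q$. Suppose that the digit of $D$ in place $j$ is $Q-1$, where $0\le j<t$. Then $A$ contains no $i$ with $j\ell\le i<(j+1)\ell$. The terms of $E$ with $i<j\ell$ add up to less than $rQ^j\le Q^{j+1}/2$, and the remaining terms are divisible by $Q^{j+1}$. So the digit of $E$ in place $j$ is less than $Q/2$.

It follows that $D$ and $E$ never have the digit $Q-1$ in the same place. This is also true for the monomial $1$. The number of such pairs $(D,E)$ is at most $Q\,(Q^2-1)^t$.
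\end{proof}

\begin{lemma}\label{density}
Let $v\in W^*$ be nonzero. If $P$ is a uniformly random polynomial of degree at most $r$, then $v(\chi_P)\ne0$ with probability at least $1/q$.
\end{lemma}

\begin{proof}
Extend $v$ to a linear form on the space of all functions $\FF_q^2\to\FF_2$. Then $v(\chi_P)=\sum_{x\in\FF_q}F(x,P(x))$ for some function $F:\FF_q^2\to\FF_2\subset\FF_q$. We can represent $F$ by a polynomial of degree at most $q-1$ in the second variable. So $v(\chi_P)$ is a polynomial of total degree at most $q-1$ in the coefficients of $P$. It is nonzero, because the $\chi_P$ span $W$. By the Schwartz--Zippel lemma it vanishes with probability at most $(q-1)/q$.
\end{proof}

\begin{lemma}\label{array}
Let $N=q^{k+3}$. If $t$ is large, there are pairwise distinct polynomials $P_{ij}$ of degree at most $r$, for $i\in[N]$ and $j\in[k]$, with the following property. For any nonzero $v_1,\ldots,v_k\in W^*$ there is an $i$ such that $v_j(\chi_{P_{ij}})\ne0$ for all $j$.
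\end{lemma}

\begin{proof}
Choose the $P_{ij}$ independently and uniformly. Two of them coincide with probability at most $(kN)^2/q^{r+1}=k^2/q$. For fixed $v_1,\ldots,v_k$, Lemma~\ref{density} shows that the probability that no $i$ works is at most $(1-q^{-k})^N\le e^{-q^3}$. There are at most $2^{kq^2}$ choices of $v_1,\ldots,v_k$. Finally, $k^2/q+2^{kq^2}e^{-q^3}<1$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $t$ large, so that $q>k$, and choose the $P_{ij}$ as in Lemma~\ref{array}. Let $\cC$ be the image of the map
$$W^*\to(\FF_2^k)^N,\qquad v\mapsto\big(v(\chi_{P_{ij}})\big)_{i,j}.$$
By Lemma~\ref{array}, this map is injective and $\cC$ is $k$-wise intersecting. By Lemma~\ref{rank}, $\dim\cC=\dim W\ge q>k$. Consider the state given by Prop.~\ref{intersecting}. It satisfies all instances of maximin inequalities for at most $k$ regions, and $T([N])=\dim W>0$.

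For a point $a\in\FF_q^2$, evaluation at $a$ is a nonzero element of $W^*$. The support of the corresponding word is
$$J_a=\{i\in[N]:\ a\text{ lies on the graph of }P_{ij}\text{ for some }j\}.$$
Thus $T(J_a)=\dim\cC(J_a)\ge1$. The graphs of two distinct polynomials of degree at most $r$ have at most $r$ common points. So two distinct elements of $[N]$ lie together in at most $\lambda=k^2r$ of the $M=q^2$ sets $J_a$. We obtain
$$\frac{\sum_aT(J_a)}{\lambda\,T([N])}\ \ge\ \frac{q^2}{k^2r\,\dim W}.$$
By Lemma~\ref{rank}, the right side exceeds $c$ when $t$ is large.
\end{proof}

\end{document}
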